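\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\De}{{\Delta}}
\newcommand{\La}{{\Lambda}}
\newcommand{\la}{{\lambda}}
\newcommand{\be}{{\beta}}
\newcommand{\si}{{\sigma}}
\newcommand{\eps}{{\epsilon}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\NI}{{\noindent}}
\newcommand{\MS}{{\medskip}}
\newcommand{\QED}{\hfill$\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Polytopes whose facets have equal intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\De$ be an $n$-dimensional convex polytope. By Minkowski's theorem,
$\De$ is determined up to translation by the normals and the volumes of its
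facets. When $n=3$, a theorem of A.~D.~Alexandrov from 1937 allows one to
replace the areas of the faces by their perimeters. In higher dimensions the
perimeter has $n-2$ natural analogs, the intrinsic volumes
$V_1,\dots,V_{n-2}$ of a facet, which range from its mean width to its
surface area. We show that uniqueness fails for each of them, in every
dimension $n\ge 4$, even for centrally symmetric polytopes with a fixed
normal fan. More generally, we find all continuous rigid motion invariant
valuations for which the conclusion of Minkowski's theorem holds. For
$n\ge4$ the volume is the only one, up to scaling and the addition of a
constant.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first fix our terminology and state the two main theorems. Some
complements are given in \S\ref{ss:further}, and the classical results
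behind the problem are discussed in \S\ref{ss:background}.

An {\bf $n$-polytope} is a bounded set with nonempty interior of the form
$$
\De=\bigcap_{i=1}^N\{x\in\R^n\mid \langle \nu_i,x\rangle\le h_i\},
$$
where the $\nu_i$ are unit vectors and no inequality is redundant. The
$\nu_i$ are its {\bf normals} and the $h_i$ are its {\bf support numbers}.
If two $n$-polytopes have the same set of normals, then facets with the same
normal are said to {\bf correspond}. The polytopes are {\bf analogous} if
they have the same normal fan; in this case the correspondence of facets is a
combinatorial equivalence which preserves all dihedral angles.

We write $V_0,V_1,\dots$ for the {\bf intrinsic volumes}; their properties
are recalled in \S\ref{ss:intrinsic}. If $F$ is a facet of an $n$-polytope,
then $V_{n-1}(F)$ is the volume of $F$, $2V_{n-2}(F)$ is its surface area,
and $V_1(F)$ is a fixed multiple of its mean width. By Hadwiger's theorem
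\cite{Had}, \cite[Ch.~9]{KR}, the continuous rigid motion invariant
valuations on convex bodies in $\R^{n-1}$ are precisely the functions
\begin{equation}\label{eq:phi}
\varphi=c_0V_0+c_1V_1+\dots+c_{n-1}V_{n-1},\qquad c_j\in\R.
\end{equation}
For brevity we call these {\bf invariant valuations}.

\begin{defn}\label{def:determine}
An invariant valuation $\varphi$ {\bf determines $n$-polytopes} if the
following holds. Whenever two $n$-polytopes have the same normals and
$\varphi$ takes equal values on their corresponding facets, one polytope is a
translate of the other.
\end{defn}

Minkowski's uniqueness theorem says that $V_{n-1}$ determines $n$-polytopes.
Alexandrov's perimeter theorem says that $V_1$ determines $3$-polytopes. The
purpose of this paper is to decide whether the second theorem extends to
higher dimensions, as the first one does. We find that it has no extension
to any intrinsic volume other than the volume itself.

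\begin{theorem}\label{thm:main}
Let $n\ge4$ and $1\le k\le n-2$. There are two centrally symmetric
$n$-polytopes $\De$ and $\De'$ such that
\begin{itemize}
\item[(i)] $\De$ and $\De'$ are analogous;
\item[(ii)] $V_k(F)=V_k(F')$ for each pair of corresponding facets $F,F'$;
\item[(iii)] $\De$ and $\De'$ are not congruent.
\end{itemize}
They can be chosen to have $2n+2$ facets if $k\le n-3$, and $2n+8$ facets if
$k=n-2$.
\end{theorem}

The construction is stable under perturbation of the valuation. This leads
to the following converse of Minkowski's theorem.

\begin{theorem}\label{thm:val}
Let $n\ge4$, and let $\varphi$ be the invariant valuation \eqref{eq:phi}.
The following are equivalent:
\begin{itemize}
\item[(i)] $\varphi$ determines $n$-polytopes;
\item[(ii)] any two analogous centrally symmetric $n$-polytopes with equal
values of $\varphi$ on corresponding facets are congruent;
\item[(iii)] $c_1=\dots=c_{n-2}=0$ and $c_{n-1}\ne0$.
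\end{itemize}
\end{theorem}

All the polytopes that we construct are orthogonal products of a cube with a
$3$-polytope of one of the next two kinds.

\begin{example}\label{ex:Y}\rm
For $0\le\si\le\sqrt3$ and $i=1,2,3$, set
$$
e_i=\Bigl(\tfrac{\si}{\sqrt3}\cos\tfrac{2\pi i}{3},\
\tfrac{\si}{\sqrt3}\sin\tfrac{2\pi i}{3},\ \sqrt{1-\tfrac{\si^2}{3}}\Bigr).
$$
These are unit vectors at mutual distance $\si$. For $0<b<a$, define
$$
Y_\si(a,b)=\Bigl\{\sum x_ie_i\ \Big|\ |x_i|\le \tfrac a2\ \ \forall\,i,\quad
|x_1+x_2+x_3|\le \tfrac{3a}2-b\Bigr\}.
$$
If $0<\si<\sqrt3$, this is a rhombohedron of edge length $a$ from which two
opposite corners have been cut, at distance $b$ along the edges. Its facets
are six pentagons with sides $a-b,a,a,a-b,\si b$ and two equilateral
triangles of side $\si b$. When $\si=0$ it collapses to a segment, and when
$\si=\sqrt3$ to a hexagon.
\end{example}

\begin{example}\label{ex:Z}\rm
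Fix $\be>0$ and $0<\eps<1$, and let
$$
W_\eps=\{(a,b,h)\in\R^3\mid 0<b<h,\ \ \eps(a+h)<a\}.
$$
For $(a,b,h)\in W_\eps$, let $Z_{\be,\eps}(a,b,h)$ be the image of
\begin{equation}\label{eq:Z}
\{(x,y,z)\mid |y|\le b,\ \ |x|+|y|+\eps|z|\le a+b,\ \ |x|+|z|\le a+h\}
\end{equation}
under the map $(x,y,z)\mapsto(x,\eps y,\be z)$. The three inequalities give,
in order, two octagonal, eight quadrilateral and four pentagonal facets. The
vertices are listed in \S\ref{ss:flat}.
\end{example}

In both cases, symmetry makes the number of distinct facets equal to the
number of free support numbers. The intrinsic volumes of the facets then
define a polynomial map between spaces of the same dimension. We
differentiate this map with respect to the support numbers, and show by
passing to degenerate polytopes that its Jacobian determinant takes both
signs. The pairs $\De,\De'$ are then obtained from a degree argument; we do
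not give their coordinates.

\subsection{Further results}\label{ss:further}

For the mean width, uniqueness fails in a stronger sense.

\begin{prop}\label{prop:flex}
For each $n\ge4$ there is a continuous one-parameter family of analogous,
pairwise noncongruent $n$-polytopes along which the mean width of every facet
is constant.
\end{prop}

A centrally symmetric $n$-polytope with fewer than $2n+2$ facets is a
parallelotope. The next result therefore shows that the number $2n+2$ in
Theorem~\ref{thm:main} cannot be lowered.

\begin{prop}\label{prop:box}
Let $1\le k\le n-1$. If two $n$-dimensional parallelotopes have the same
normals, and $V_k$ takes equal values on their corresponding facets, then
they are translates.
\end{prop}

\subsection{Classical background}\label{ss:background}

We use the following two uniqueness theorems. The first goes back to
\cite{Min}; for a proof in all dimensions see \cite[Ch.~8]{Sch}. The second
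is a special case of the main result of \cite{Al37}; see also \cite{Al05}.

\begin{theorem}[Minkowski]\label{thm:Mink}
Two $n$-polytopes with the same normals, whose corresponding facets have
equal volumes, are translates.
\end{theorem}

\begin{theorem}[A.~D.~Alexandrov]\label{thm:Alex}
Suppose that two $3$-polytopes have the same normals but are not translates.
Then some facet of one of them has a translate which is a proper subset of
the corresponding facet of the other.
\end{theorem}

Thus in dimension $3$ any translation invariant function of polygons which is
strictly increasing under inclusion can play the role of the area. The
perimeter is such a function.

\begin{rmk}\rm
It follows that $c_0V_0+c_1V_1+c_2V_2$ determines $3$-polytopes if and only
if $c_1c_2\ge0$ and $(c_1,c_2)\ne(0,0)$. Indeed, these conditions make the
valuation strictly monotone on polygons. If they fail, then
$2c_1t+c_2t^2$ is not injective for $t>0$, and two cubes of different sizes
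have the same data. Together with Theorem~\ref{thm:val}, this gives the
complete list of determining valuations for every $n\ge3$.
\end{rmk}

\begin{rmk}\rm
It has long been known that Theorem~\ref{thm:Alex} itself is false for
$n\ge4$. The standard example consists of the boxes $[0,2]^4$ and
$[0,1]^2\times[0,3]^2$; see \cite{Al05}. This rules out the $3$-dimensional
proof of the perimeter theorem, but says nothing about its conclusion. After
all, Minkowski's theorem remains true, and by Proposition~\ref{prop:box} boxes
are distinguished by every $V_k$ with $1\le k\le n-1$. The account in
V.~Alexandrov~\cite{Al18} records the higher dimensional status of
Theorems~\ref{thm:Mink} and~\ref{thm:Alex}, and states the perimeter theorem
only for $n=3$. We know of no earlier work which decides any case of
Theorem~\ref{thm:main}.

In dimension $3$, the existence problem for prescribed perimeters is studied
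by Zalgaller~\cite{Zal} and in \cite{Al18}. For refinements and nonconvex
versions of Theorem~\ref{thm:Alex}, see Panina~\cite{Pan} and
V.~Alexandrov~\cite{Al04}.
\end{rmk}

\NI{\bf Organization of the paper.}
In \S\ref{s:tools} we reduce nonuniqueness to a change of sign of a Jacobian
(Proposition~\ref{prop:fold}). This change of sign is established for
$k\le n-3$ in \S\ref{s:low}, which also contains the proof of
Proposition~\ref{prop:flex}, and for $k=n-2$ in \S\ref{s:surface}.
Theorems~\ref{thm:main} and~\ref{thm:val} and Proposition~\ref{prop:box} are
proved in \S\ref{s:end}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic tools}\label{s:tools}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section contains the part of the argument which is common to all $k$.
After recalling what we need about intrinsic volumes, we give a criterion for
a family of polytopes to contain two members with the same facet data.

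\subsection{Intrinsic volumes}\label{ss:intrinsic}

The following facts are standard; see \cite[Chs.~4 and~5]{Sch} and
\cite[Ch.~9]{KR}.

\begin{itemize}
\item[(V1)] $V_j$ is a function on nonempty compact convex sets which is
continuous in the Hausdorff metric, homogeneous of degree $j$, invariant under
isometries and independent of the ambient space. Moreover $V_0=1$. If
$\dim K=m$, then $V_j(K)=0$ for $j>m$, $V_m(K)$ is the $m$-dimensional volume
of $K$, and $V_{m-1}(K)$ is half the volume of its relative boundary.

\item[(V2)] For a polytope $P$ we have $V_j(P)=\sum_f\gamma(f,P)\,\vol_j(f)$.
The sum is over the $j$-dimensional faces $f$, and the external angle
$\gamma(f,P)$ depends only on the normal cone of $P$ at $f$.

\item[(V3)] For an orthogonal product,
$V_k(K\times L)=\sum_jV_j(K)V_{k-j}(L)$.

\item[(V4)] For a sum of segments,
$V_k\bigl(\sum_i[0,w_i]\bigr)=\sum_{|I|=k}\vol_k\bigl(\sum_{i\in I}[0,w_i]\bigr)$.
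\end{itemize}

Let $C^r(t)=[-t/2,t/2]^r$; for $r=0$ this is a point. By (V3) and (V4),
\begin{equation}\label{eq:prod}
V_k\bigl(K\times C^r(t)\bigr)=\sum_{j=0}^k\binom{r}{k-j}\,t^{k-j}\,V_j(K).
\end{equation}

We shall pass to the limit in derivatives by means of an elementary
observation.

\begin{lemma}\label{le:poly}
If a sequence of polynomials of bounded degree on $\R^m$ converges to a
polynomial at each point of a nonempty open set, then the coefficients
converge. Hence so do all the derivatives.
\end{lemma}

\begin{proof}
A polynomial that vanishes on the open set is zero. The evaluations at its
points therefore span the dual of the finite dimensional space of polynomials
in question.
\end{proof}

\subsection{Families that fold}\label{ss:fold}

\begin{defn}\label{def:family}
Let $\La\subset\R$ be an interval or a point, and let $U\subset\R^m$ be an
open convex cone. A {\bf symmetric family} assigns to each
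$(\la,p)\in\La\times U$ an $n$-polytope $\De_\la(p)=-\De_\la(p)$, together
with $m$ of its facets $F_1,\dots,F_m$, subject to these conditions.
\begin{itemize}
\item[(a)] For fixed $\la$, the polytopes $\De_\la(p)$ are analogous and
pairwise distinct, each vertex is a linear function of $p$, and the normal of
each $F_i$ is independent of $p$.
\item[(b)] For fixed $p$, each $F_i$ depends continuously on $\la$.
\item[(c)] For fixed $\la$, there is a group $G_\la$ of orthogonal maps which
preserves every $\De_\la(p)$, and each facet lies in the orbit of some $F_i$.
\item[(d)] No two of $F_1,\dots,F_m$ have the same number of facets.
\end{itemize}
\end{defn}

Given a symmetric family, define
$$
\Phi^j_\la\colon U\to\R^m,\qquad
\Phi^j_\la(p)=\bigl(V_j(F_1),\dots,V_j(F_m)\bigr).
$$
The components of $\Phi^j_\la$ are homogeneous polynomials of degree $j$. To
check this, subdivide a $j$-dimensional face barycentrically, taking the
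average of the vertices as the center of each of its faces. By (a), the face
stays parallel to a fixed subspace, and the volume of each simplex is a
determinant of constant sign whose entries are linear in $p$. Now apply (V2).
By (b), (V1) and Lemma~\ref{le:poly}, the coefficients of these polynomials
are continuous in $\la$.

\begin{defn}\label{def:fold}
A symmetric family {\bf folds in degree $k$} if the function
$(\la,p)\mapsto\det D\Phi^k_\la(p)$ takes both positive and negative values
on $\La\times U$. Here $D$ denotes the derivative with respect to $p$.
\end{defn}

Our criterion is the following.

\begin{prop}\label{prop:fold}
Suppose that a symmetric family folds in degree $k\ge1$, and let
$$
\varphi=c_0V_0+c_kV_k+c_{k+1}V_{k+1}+\dots+c_{n-1}V_{n-1},\qquad c_k\ne0.
$$
Then there are $\la\in\La$ and $p,p'\in U$ such that $\De_\la(p)$ and
$\De_\la(p')$ are not congruent, although $\varphi$ takes equal values on
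their corresponding facets.
\end{prop}

The proof uses two lemmas. The first is a familiar consequence of the
properties of the Brouwer degree, for which see \cite[Ch.~1]{Dei}.

\begin{lemma}\label{le:degree}
Let $\La$ and $U$ be as above, and let $(\la,p)\mapsto\Phi_\la(p)$ be a
continuous map $\La\times U\to\R^m$. If each $\Phi_\la$ is smooth and
injective, then $\det D\Phi_\la(p)$ does not take both signs.
\end{lemma}

\begin{proof}
Given $(\la,p)$, choose an open ball $B\ni p$ whose closure lies in $U$. By
injectivity, $\Phi_\la-\Phi_\la(p)$ vanishes only at $p$. Its degree
$\delta(\la,p)$ on $B$ over the value $0$ is thus defined, and by excision it
is independent of $B$. If $(\la',p')$ is close to $(\la,p)$, then $p'\in B$
and $\Phi_{\la'}-\Phi_{\la'}(p')$ is uniformly close to
$\Phi_\la-\Phi_\la(p)$ on the closure of $B$. Hence $\delta$ is locally
constant, and so it is constant on the connected set $\La\times U$. Wherever
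the determinant is nonzero, its sign is $\delta$.
\end{proof}

\begin{lemma}\label{le:cong}
In a symmetric family, $\De_\la(p)$ and $\De_\la(p')$ are congruent only if
$p=p'$.
\end{lemma}

\begin{proof}
An isometry from the first polytope to the second preserves centers of
symmetry, and so fixes the origin. By (a), (c) and (d), it carries the facet
$F_i$ of $\De_\la(p)$ into the $G_\la$-orbit of the facet $F_i$ of
$\De_\la(p')$. These two facets therefore have the same support number. By
(c), all the support numbers of the two polytopes agree. Thus the polytopes
are equal, and $p=p'$ by (a).
\end{proof}

\NI{\bf Proof of Proposition~\ref{prop:fold}.}
Let $\Phi_\la=\sum_jc_j\Phi^j_\la=(\varphi(F_1),\dots,\varphi(F_m))$. For
$s>0$, homogeneity gives
$D\Phi_\la(sp)=\sum_{j\ge k}c_js^{j-1}D\Phi^j_\la(p)$. Hence, as $s\to0$,
$$
\det D\Phi_\la(sp)=(c_ks^{k-1})^m\bigl(\det D\Phi^k_\la(p)+O(s)\bigr).
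$$
Apply this at two points where $\det D\Phi^k_\la$ has opposite signs. We see
that $\det D\Phi_\la$ also takes both signs on $\La\times U$. By
Lemma~\ref{le:degree}, there are $\la$ and $p\ne p'$ with
$\Phi_\la(p)=\Phi_\la(p')$. By (c), $\varphi$ then agrees on all
corresponding facets of $\De_\la(p)$ and $\De_\la(p')$. By
Lemma~\ref{le:cong}, these polytopes are not congruent.
\QED\MS

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intrinsic volumes of degree at most $n-3$}\label{s:low}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we show that a single family, built from Example~\ref{ex:Y}, folds in
all degrees from $1$ to $n-3$. In this section and the next, we write
$d=n-3\ge1$.

Let $\La=(0,\sqrt3)$ and $U=\{(a,b,t)\mid 0<b<a,\ t>0\}$, and set
\begin{equation}\label{eq:famY}
\De_\si(a,b,t)=Y\times C^d(t),\qquad Y=Y_\si(a,b).
\end{equation}
This polytope has $8+2d=2n+2$ facets. Let $f_1$ be the pentagon $x_1=a/2$ of
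$Y$ and $f_2$ the triangle $x_1+x_2+x_3=3a/2-b$, and take
$$
F_1=f_1\times C^d(t),\qquad F_2=f_2\times C^d(t),\qquad
F_3=Y\times C^{d-1}(t)\times\{t/2\}.
$$
Conditions (a) and (b) of Definition~\ref{def:family} are clear. For (c), use
the product of the symmetry group of the cube with the group generated by
$-{\rm id}_{\R^3}$ and the permutations of the $e_i$. For (d), note that
$F_1,F_2,F_3$ have $2d+5$, $2d+3$ and $2d+6$ facets. Thus \eqref{eq:famY} is a
symmetric family.

\begin{prop}\label{prop:Y}
The family \eqref{eq:famY} folds in each degree $k$ with $1\le k\le n-3$.
\end{prop}

We first compute $V_1$ for $Y$ and its facets.

\begin{lemma}\label{le:Y}
For $0<\si<\sqrt3$,
$$
V_1(f_1)=2a+\bigl(\tfrac\si2-1\bigr)b,\qquad V_1(f_2)=\tfrac{3\si}2\,b,\qquad
V_1(Y)=3a-\mu(\si)\,b,
$$
where $\mu$ is a continuous function on $[0,\sqrt3]$ with $\mu(0)=2$ and
$\mu(\sqrt3)=0$.
\end{lemma}

\begin{proof}
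The first two expressions are half the perimeters of $f_1$ and $f_2$. By
(V2), $V_1(Y)$ is linear in $(a,b)$. As $b\to0$, $Y$ tends to a sum of three
segments of length $a$, so that the coefficient of $a$ is $3$ by (V4). The
third formula therefore holds with
$$
\mu(\si)=6-V_1\bigl(Y_\si(2,1)\bigr).
$$
This function is defined and continuous on the closed interval.

If $\si=0$ the three vectors $e_i$ coincide, and $Y_0(2,1)$ is a segment of
length $4$. Hence $\mu(0)=2$. If $\si=\sqrt3$ then $e_1+e_2+e_3=0$. The map
$x\mapsto\sum x_ie_i$ now sends the two truncated vertices of $[-1,1]^3$ to
the origin, and the other six vertices survive the truncation. Therefore
$Y_{\sqrt3}(2,1)=\sum[-e_i,e_i]$, and $\mu(\sqrt3)=0$ by (V4).
\end{proof}

\NI{\bf Proof of Proposition~\ref{prop:Y}.}
By \eqref{eq:prod},
\begin{align*}
V_k(F_i)&=\tbinom dk\,t^k+\tbinom d{k-1}\,t^{k-1}V_1(f_i)+\cdots\qquad(i=1,2),\\
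V_k(F_3)&=\tbinom{d-1}k\,t^k+\tbinom{d-1}{k-1}\,t^{k-1}V_1(Y)+\cdots,
\end{align*}
where the omitted terms are polynomials in $(a,b,t)$ of degree at most $k-2$
in $t$. Since $1\le k\le d$, the numbers $\binom d{k-1}$ and
$\binom{d-1}{k-1}$ are positive. Put $q=d-k\ge0$, so that
$$
k\tbinom dk=(q+1)\tbinom d{k-1}\qquad\mbox{and}\qquad
k\tbinom{d-1}k=q\tbinom{d-1}{k-1}.
$$
Divide the first two rows of $D\Phi^k_\si(a,b,t)$ by $\binom d{k-1}t^{k-1}$
and the third by $\binom{d-1}{k-1}t^{k-1}$, and let $t\to\infty$ with
$\si,a,b$ fixed. By Lemma~\ref{le:Y}, the limit is
\begin{equation}\label{eq:M}
M_\si=\begin{pmatrix}2&\frac\si2-1&q+1\\[2pt] 0&\frac{3\si}2&q+1\\[2pt]
3&-\mu(\si)&q\end{pmatrix},\qquad
\det M_\si=(q+1)\bigl(2\mu(\si)-3\bigr)-3\si.
\end{equation}
This determinant tends to $q+1>0$ as $\si\to0$, and to $-3(q+1)-3\sqrt3<0$ as
$\si\to\sqrt3$. Choose $\si_+$ and $\si_-$ in $\La$ at which it is
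respectively positive and negative. For $t$ large,
$\det D\Phi^k_{\si_\pm}(2,1,t)$ has the same sign as $\det M_{\si_\pm}$.
\QED\MS

\NI{\bf Proof of Proposition~\ref{prop:flex}.}
Take $k=1$ above. Then $\Phi^1_\si$ is the linear map with matrix $M_\si$. By
\eqref{eq:M} and the intermediate value theorem, $M_\si$ is singular for some
$\si\in\La$. Along a segment in $U$ parallel to its kernel, $V_1$ of every
facet is constant. The resulting polytopes are pairwise noncongruent by
Lemma~\ref{le:cong}.
\QED\MS

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surface areas of facets}\label{s:surface}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We turn to the case $k=n-2=d+1$. The terms in $t^k$ used in \S\ref{s:low} are
now absent, and we work instead with Example~\ref{ex:Z}. This time the
normals are kept fixed, and the sign of the Jacobian changes with the size of
the cube.

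Fix $\be$ and $\eps$. Let $\La$ be a point, let $U=W_\eps\times(0,\infty)$,
and set
\begin{equation}\label{eq:famZ}
\De(a,b,h,t)=Z\times C^d(t),\qquad Z=Z_{\be,\eps}(a,b,h).
\end{equation}
This polytope has $14+2d=2n+8$ facets. The aim of the section is to prove the
next statement.

\begin{prop}\label{prop:Z}
There are $\be>0$ and $\eps\in(0,1)$ for which \eqref{eq:famZ} is a symmetric
family that folds in degree $n-2$.
\end{prop}

\subsection{The planar limit}\label{ss:flat}

The set \eqref{eq:Z} is the region
$|y|\le\min(b,\ a+b-|x|-\eps|z|)$ over the polygon
$$
|x|+\eps|z|\le a+b,\qquad |x|+|z|\le a+h.
$$
The two terms in the minimum agree along $|x|+\eps|z|=a$. Put
$z_1=h/(1-\eps)$ and $z_2=(h-b)/(1-\eps)$. The inequalities defining $W_\eps$
say that $0<z_2<z_1$ and $a-\eps z_1>0$. It follows that the vertices of $Z$
are obtained by changing the signs of coordinates in the points
\begin{gather*}
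P_1=\bigl(0,\ \eps b,\ \be(a+h)\bigr),\qquad
P_2=\bigl(a-\eps z_1,\ \eps b,\ \be z_1\bigr),\qquad P_3=(a,\ \eps b,\ 0),\\
P_4=(a+b,\ 0,\ 0),\qquad P_5=\bigl(a+b-\eps z_2,\ 0,\ \be z_2\bigr).
\end{gather*}
Up to such sign changes, the facets of $Z$ are
\begin{itemize}
\item the octagon $f_1$ spanned by $P_1,P_2,P_3$ and their images under sign
changes of $x$ and $z$;
\item the quadrilateral $f_2$ with vertices $P_2,P_3,P_4,P_5$;
\item the pentagon $f_3$ spanned by $P_1,P_2,P_5$ and their images under
$y\mapsto-y$.
\end{itemize}
Take $F_i=f_i\times C^d(t)$ for $i\le3$, and
$F_4=Z\times C^{d-1}(t)\times\{t/2\}$. These have $2d+8$, $2d+4$, $2d+5$ and
$2d+12$ facets. Using the sign changes on $\R^3$ and the symmetries of the
cube, we see that \eqref{eq:famZ} is a symmetric family for every choice of
$\be$ and $\eps$.

Denote its map $\Phi^{n-2}$ by $S_{\be,\eps}=(S_1,\dots,S_4)$. By
\eqref{eq:prod},
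\begin{equation}\label{eq:S}
\begin{aligned}
S_i&=t^d\,V_1(f_i)+d\,t^{d-1}\,V_2(f_i)\qquad(i=1,2,3),\\
S_4&=t^{d-1}\,V_2(Z)+(d-1)\,t^{d-2}\,V_3(Z).
\end{aligned}
\end{equation}
To describe the limit of this map, we introduce
$$
r=\sqrt{1+\be^2},\qquad g_1(a,b,h)=2ah+a^2,\qquad g_2(a,b,h)=bh-\tfrac12b^2.
$$

\begin{lemma}\label{le:limit}
Fix $\be>0$. As $\eps\to0$, the polynomial map $S_{\be,\eps}$ converges
coefficientwise to the map $S_{\be,0}$ with components
\begin{align*}
S_1&=t^d\,(2ra+2\be h)+2d\,\be\, t^{d-1}g_1,\\
S_2&=t^d\,\bigl(\be h+\tfrac12(1+r-\be)b\bigr)+d\,\be\, t^{d-1}g_2,\\
S_3&=t^d\,r(a+b),\\
S_4&=\be\, t^{d-1}(2g_1+4g_2).
\end{align*}
\end{lemma}

\begin{proof}
For $\eps\le1/4$ we have $W_{1/4}\subset W_\eps$. By Lemma~\ref{le:poly}, it
suffices to prove pointwise convergence for $(a,b,h)\in W_{1/4}$ and $t>0$.
As $\eps\to0$ the vertices of $Z$ converge to points of the $(x,z)$-plane.
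Reading off their limits, we find the following.

The octagon $f_1$ tends to the hexagon with vertices $(0,\pm\be(a+h))$ and
$(\pm a,\pm\be h)$. This has perimeter $4ra+4\be h$ and area $2\be g_1$.

The quadrilateral $f_2$ tends to the trapezoid with vertices $(a,\be h)$,
$(a,0)$, $(a+b,0)$ and $(a+b,\be(h-b))$. This has perimeter
$\be h+b+\be(h-b)+rb$ and area $\be g_2$.

The pentagon $f_3$ tends to the segment from $(0,\be(a+h))$ to
$(a+b,\be(h-b))$, whose length is $r(a+b)$.

Finally, $Z$ tends to the planar polygon formed by the hexagon and four
reflected copies of the trapezoid. Its area is $\be(2g_1+4g_2)$, and its
$V_3$ is zero. The lemma now follows from (V1) and \eqref{eq:S}.
\end{proof}

\subsection{The Jacobian}\label{ss:jac}

At $\be=0$ both $S_4$ and $\frac12S_1+S_2-S_3$ vanish identically. We
therefore compose $S_{\be,0}$ with the invertible linear map
$$
L_\be(y_1,y_2,y_3,y_4)=\Bigl(\tfrac12y_1,\ \ y_2,\ \
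\be^{-1}\bigl(\tfrac12y_1+y_2-y_3\bigr),\ \ \be^{-1}y_4\Bigr).
$$
By Lemma~\ref{le:limit}, the components of $S_{\be,0}$ satisfy
$$
\tfrac12S_1+S_2-S_3=t^d\bigl(2\be h+\tfrac12(1-r-\be)b\bigr)
+d\,\be\,t^{d-1}(g_1+g_2).
$$
Since $(1-r)/\be\to0$, the map $L_\be\circ S_{\be,0}$ converges
coefficientwise, as $\be\to0$, to
\begin{equation}\label{eq:Psi}
\Psi=\Bigl(t^da,\ \ t^db,\ \
t^d\bigl(2h-\tfrac12b\bigr)+d\,t^{d-1}(g_1+g_2),\ \
t^{d-1}(2g_1+4g_2)\Bigr).
\end{equation}

\begin{lemma}\label{le:Psi}
There are points $p_+,p_-\in W_{1/4}\times(0,\infty)$ at which $\det D\Psi$
is nonzero and has opposite signs.
\end{lemma}

\begin{proof}
The formulas
$$
u=t^da,\qquad v=t^db,\qquad w=t^dh,\qquad \tau=t^{-d-1}
$$
define a diffeomorphism of $(0,\infty)^4$. Its Jacobian has constant sign,
and so we may compute in the new coordinates. Because the $g_i$ are
quadratic forms, $t^{d-1}g_i(a,b,h)=\tau G_i$, where $G_1=2uw+u^2$ and
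$G_2=vw-\frac12v^2$. Thus
$$
\Psi=\bigl(u,\ \ v,\ \ 2w-\tfrac12v+d\tau(G_1+G_2),\ \
\tau(2G_1+4G_2)\bigr).
$$
The Jacobian determinant with respect to $(u,v,w,\tau)$ is
\begin{align*}
\det\begin{pmatrix}2+d\tau(2u+v)&d(G_1+G_2)\\
\tau(4u+4v)&2G_1+4G_2\end{pmatrix}
&=4G_1+8G_2+d\tau\,(4uG_2-2vG_1)\\
&=4G_1+8G_2-2d\tau\,uv(u+v).
\end{align*}
At $(u,v,w)=(1,1,2)$ this equals $32-4d\tau$. It is $16$ for $\tau=4/d$ and
$-16$ for $\tau=12/d$. At both points $(a,b,h)$ is a positive multiple of
$(1,1,2)$, and so lies in $W_{1/4}$.
\end{proof}

\NI{\bf Proof of Proposition~\ref{prop:Z}.}
Let $p_\pm$ be as in Lemma~\ref{le:Psi}. By \eqref{eq:Psi}, we can fix
$\be>0$ so small that $\det D(L_\be\circ S_{\be,0})$ has opposite signs at
$p_+$ and $p_-$. Since $L_\be$ is linear and invertible, the same is true of
$\det DS_{\be,0}$. By Lemma~\ref{le:limit}, it is then true of
$\det DS_{\be,\eps}$ for all sufficiently small $\eps\in(0,1/4]$. For such
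$\eps$, both points lie in $U$.
\QED\MS

\begin{rmk}\rm
One can also see directly that the limiting map $\Psi$ is not injective. For
instance, when $n=4$ it takes the value $(1,1,\frac{85}2,96)$ both at
$(u,v,w,\tau)=(1,1,2,6)$ and at $(1,1,\frac32,8)$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Valuations that determine polytopes}\label{s:end}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now assemble the main theorems. We finish with the uniqueness
statement for parallelotopes, which is independent of the constructions
above.
\MS

\NI{\bf Proof of Theorem~\ref{thm:main}.}
If $k\le n-3$, Proposition~\ref{prop:Y} gives a symmetric family of polytopes
with $2n+2$ facets which folds in degree $k$. If $k=n-2$,
Proposition~\ref{prop:Z} gives one with $2n+8$ facets. In either case, apply
Proposition~\ref{prop:fold} with $\varphi=V_k$.
\QED\MS

\NI{\bf Proof of Theorem~\ref{thm:val}.}
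Theorem~\ref{thm:Mink} shows that (iii) implies (i), and (ii) is a weakening
of (i). Assume that (ii) holds. If one of $c_1,\dots,c_{n-2}$ were nonzero,
we could take the least $k\ge1$ with $c_k\ne0$. By Proposition~\ref{prop:Y}
or Proposition~\ref{prop:Z}, some symmetric family folds in degree $k$, and
Proposition~\ref{prop:fold} would contradict (ii). Hence
$c_1=\dots=c_{n-2}=0$. If $c_{n-1}$ vanished as well, then $\varphi$ would be
constant, and two cubes of different sizes would contradict (ii). This proves
(iii).
\QED\MS

\NI{\bf Proof of Proposition~\ref{prop:box}.}
The normals of a parallelotope determine the directions $w_1,\dots,w_n$ of
its edges. Up to translation, it is therefore $\sum_i[0,e^{y_i}w_i]$ for some
$y\in\R^n$. Define
$$
g(y)=\sum_{|I|=k}m_I\exp\Bigl(\sum_{i\in I}y_i\Bigr),\qquad\mbox{where}\quad
m_I=\vol_k\Bigl(\sum_{i\in I}[0,w_i]\Bigr)>0.
$$
If $F_i$ is a facet which is not parallel to $w_i$, then (V4) gives
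$V_k(F_i)=g-\partial_ig$. Summing over $i$, we get $\sum_iV_k(F_i)=(n-k)g$.
The numbers $V_k(F_i)$ thus determine first $g(y)$ and then the gradient
$\nabla g(y)$. Since $1\le k\le n-1$, the indicator vectors of the
$k$-element subsets span $\R^n$, and so the Hessian of $g$ is positive
definite. Hence $\nabla g$ is injective, and $y$ is determined.
\QED

\end{document}
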